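\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{Thm}{Theorem}
\newtheorem{Lma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp Shi-type estimates for the Ricci tensor]
{Sharp Shi-type estimates for the Ricci tensor, with and without injectivity radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along a complete Ricci flow with bounded Ricci curvature, we show that a lower bound on the volume of a ball controls $\nabla Ric$ in $L^4$ and $\nabla^2Ric$ in $L^2$ on that ball. The estimates have the scaling of Shi's estimate and need no assumption on the injectivity radius. Both exponents are optimal in every dimension $n\geq4$, and the volume assumption cannot be omitted. In particular, a bound on $|Ric|$ does not control $|\nabla Ric|$ pointwise, even for closed noncollapsed flows.

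When the conjugate radius is bounded below at one time, we find the optimal pointwise bounds. The rates $t^{-3/2}$ for $|\nabla Ric|$ and $t^{-1}$ for $|Rm|$ in a theorem of C.-W. Chen become $t^{-1/2}$ and $\log(1/t)$.
\end{abstract}

\maketitle

\section{Introduction}

A Ricci flow, as introduced by R. Hamilton \cite{Ha82}, is a family of Riemannian metrics on a manifold $M^n$ satisfying
$$\frac{\partial}{\partial t}g=-2Ric .$$
Its basic smoothing property is the estimate of W.-X. Shi \cite{Shi}: if $|Rm|\leq K$ on a ball of radius $r$ during the time interval $[0,t]$, then
$$|\nabla^kRm|\leq C(n,k)\,K\,(K+r^{-2}+t^{-1})^{k/2}$$
at its center at time $t$. For $n\leq3$ the Ricci tensor determines the curvature, so the same statement holds with $Ric$ in place of $Rm$.

In higher dimensions a Ricci bound still has strong consequences. N. \v{S}e\v{s}um \cite{Se} showed that it prevents singularities on closed manifolds. B. Kotschwar, O. Munteanu and J. Wang \cite{KMW} bounded $|Rm|$ locally in terms of $|Ric|$ and the initial curvature. X. Dai, G. Wei and R. Ye \cite{DWY} obtained $|Rm|\leq Ct^{-1/2}$ for a short time on closed manifolds, from initial bounds on $|Ric|$ and the conjugate radius. C.-W. Chen \cite{Ch} asked whether $|Ric|$ controls $|\nabla Ric|$, and proved that it does in the presence of an injectivity radius bound. His main theorem assumes
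\begin{equation}\label{chenhyp}
T\geq\frac{\eta}{K},\qquad |Ric|\leq K\ \text{ and }\ \inj\geq\delta K^{-\frac12}\ \text{ on }B_{4\sqrt T}(x_0,t)\text{ for all }t\in[0,T],
\end{equation}
where the balls are understood to be relatively compact. It gives $|\nabla Ric|\leq C(KT/t)^{3/2}$ on $B_{2\sqrt T}(x_0,t)$, and $|Rm|\leq CKT/t$ on a smaller ball.

We determine what remains of this estimate when the injectivity radius is unknown. Our main result replaces it by the volume of one ball.

\begin{Thm}[Integral version]\label{int}
Let $(M^n,g(t))_{t\in[0,T]}$ be a complete smooth Ricci flow with $|Ric|\leq K$. Let $t\in(0,T]$ and $0<r\leq K^{-1/2}$, and put $\ell=\min\{r,\sqrt t\}$. If $B=B_r(x_0,t)$ satisfies $\Vol B\geq vr^n$ with $v>0$, then at time $t$
$$\left(\fint_B|\nabla Ric|^4\right)^{\frac14}\leq \frac{CK}{\ell}\qquad\text{and}\qquad\left(\fint_B|\nabla^2Ric|^2\right)^{\frac12}\leq \frac{CK}{\ell^2},$$
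where $C=C(n,v)$. Moreover, for all $k\geq1$ and $\lambda>0$,
$$\Vol\{x\in B:|\nabla^kRic|>K(\lambda/\ell)^k\}\leq C(n,v,k)\,\lambda^{-4}\Vol B .$$
\end{Thm}

The proof uses the following pointwise estimate, which also sharpens Chen's theorem directly.

\begin{Thm}[Pointwise version]\label{pt}
Let $(M^n,g(t))_{t\in[0,T]}$ be a smooth Ricci flow, not necessarily complete. Let $t_0\in[0,T]$ and $0<r\leq K^{-1/2}$, and suppose that $B=B_r(x_0,t_0)$ is relatively compact. Assume that $|Ric|\leq K$ on $B\times[0,T]$, and that no $g(t_0)$-geodesic in $B$ of length less than $r$ contains a pair of conjugate points. Then for all $k\geq1$ and all $t\in(0,T]$ with $K|t-t_0|\leq1$,
\begin{align}
|\nabla^kRic|(x_0,t)&\leq C(n,k)\,K\,(r^{-2}+t^{-1})^{k/2},\label{ptRic}\\
|Rm|(x_0,t)&\leq C(n)\left(r^{-2}+K\log^+(r^2/t)\right).\label{ptRm}
\end{align}
\end{Thm}

\begin{Cor}\label{cor}
Under \eqref{chenhyp} there is $C=C(n,\delta,\eta)$ such that
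$$|\nabla Ric|\leq CK(K+t^{-1})^{\frac12}\qquad\text{and}\qquad|Rm|\leq CK\Big(1+\log^+\frac1{Kt}\Big)$$
on $B_{2\sqrt T}(x_0,t)$ for all $t\in(0,T]$.
\end{Cor}

It is natural to hope that \eqref{ptRic} holds with no assumption on the conjugate radius, as it does for $n\leq3$. This is false in all other dimensions, so the answer to Chen's question is negative.

\begin{Thm}\label{bubble}
Let $n\geq4$ and $k\geq1$. There is $c=c(n,k)>0$ such that for every $\eps\in(0,c)$ there exist a closed Ricci flow $(M^n,g(t))_{t\in[0,1]}$ and a point $x_0$ with the following properties.
\begin{itemize}
\item $|Ric|\leq1$, $\inj\geq\eps$ and $\Vol B_1(x,t)\geq c$ for all $x$ and $t$.
\item At every time, $\sup|Rm|\geq c\eps^{-2}$, and $|\nabla^kRic|\geq c\eps^{-k}$ on a subset of $B_1(x_0,t)$ of volume at least $c\eps^4$.
\end{itemize}
\end{Thm}

Thus $\nabla^kRic$ has no uniform $L^p$ bound when $kp>4$, and all the exponents in Theorem \ref{int} are optimal. So is the dependence on $r$ in Theorem \ref{pt}. The next result does the same for the dependence on $t$.

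\begin{Thm}\label{torus}
Let $n\geq4$ and $k\geq1$. There is $c=c(n,k)>0$ such that for every $\tau\in(0,c)$ there exists a Ricci flow on the $n$-torus, defined for $t\in[0,1]$, with $|Ric|\leq1$ and $\inj\geq1$ at all times, and
$$\sup|\nabla^kRic|(\cdot,\tau)\geq c\tau^{-k/2},\qquad\sup|Rm|(\cdot,\tau)\geq c\log(1/\tau).$$
\end{Thm}

Finally, the volume assumption in Theorem \ref{int} is needed.

\begin{Thm}\label{collapse}
{\rm(i)} For $n\geq4$ and $p>3$, the mean $\fint_{B_1(x_0,1)}|\nabla Ric|^p$ is unbounded among complete $n$-dimensional Ricci flows on $[0,1]$ with $|Ric|\leq1$.

{\rm(ii)} For $n\geq5$ and $p>0$, there is no constant $C$ such that $\fint_{B_1(x_0,1)}|\nabla Ric|^p\leq CK^p$ for all closed $n$-dimensional Ricci flows on $[0,1]$ with $|Ric|\leq K\leq1$.
\end{Thm}

Several ingredients come from earlier work. Like \cite{Ch}, we rely on M. Anderson's harmonic radius estimates \cite{An}. The passage to the tangent space is taken from \cite{DWY}. The linearity of the evolution of $Ric$ was exploited in a similar way by B. Wang \cite{Wa} and by R. Bamler and Q. Zhang \cite[Lemma 6.1]{BZ}. For flows with bounded scalar curvature, integral curvature estimates in dimension four are due to M. Simon \cite{Si} and to \cite{BZ}.

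Theorem \ref{int} rests on the $L^2$ curvature bound of W. Jiang and A. Naber \cite{JN}, which builds on \cite{CN}. Combined with our pointwise estimate, their work gives the weak-type bounds at once. The strong $L^4$ and $L^2$ bounds need a further argument, which occupies Section \ref{sec:int}.

The solitons behind Theorems \ref{bubble} and \ref{collapse}(i) were constructed by H.-D. Cao \cite{Cao} and by V. Apostolov and C. Cifarelli \cite{AC}. The degeneration of Cao's family to the Eguchi--Hanson metric is described by O. Biquard and H. Macbeth \cite{BM}. Slowly evolving Eguchi--Hanson bubbles appear in the ancient flow of S. Brendle and N. Kapouleas \cite{BK}. In a collapsing setting, W. Kong \cite{Ko} found immortal K\"ahler--Ricci flows whose Ricci tensor is locally bounded in $C^1$ but not in $C^{1,\alpha}$.

Theorem \ref{pt} is proved in Sections \ref{sec:ric} and \ref{sec:rm}, and the examples are in Section \ref{sec:ex}. Throughout, $D_r$ is the Euclidean ball of radius $r$ about the origin, and $C,c$ are positive constants which may change from line to line.

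\section{Local estimate of $\nabla^kRic$}\label{sec:ric}

A \emph{harmonic chart of radius $r$} at $x$ is a system of harmonic coordinates with range $D_r$, centered at $x$, in which
$$|g_{ij}-\delta_{ij}|+r|\partial g_{ij}|\leq10^{-3}.$$
The harmonic radius $r_h(x)$ is the supremum of such $r$. Along a flow we write $r_h(x,t)$. Every point of $D_{r/2}$ has harmonic radius at least $r/2$. In a harmonic chart,
\begin{equation}\label{harm}
g^{ab}\partial_a\partial_bg_{ij}=-2R_{ij}+P_{ij}(g,\partial g),
\end{equation}
where $P_{ij}$ is smooth and quadratic in $\partial g$. If $r=1$ and $|Ric|\leq1$, elliptic regularity gives
\begin{equation}\label{W2p}
\|g_{ij}\|_{W^{2,p}(D_{1/2})}\leq C(n,p)\qquad(p<\infty).
\end{equation}

\begin{Prop}[{Anderson \cite[Lemma 2.2, Theorem 3.2]{An}}]\label{and}
There are $\eps_0,c>0$ depending only on $n$ with the following property. Let $B_{2r}(x)$ be relatively compact, with $|Ric|\leq r^{-2}$ on it. Then $r_h(x)\geq cr$ under either of the following conditions:
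\begin{itemize}
\item[(a)] $\inj\geq r$ on $B_r(x)$;
\item[(b)] every ball $B_s(y)\subset B_r(x)$ has volume at least $(1-\eps_0)\Vol D_s$.
\end{itemize}
\end{Prop}

We first show that the harmonic radius persists for a time of order $K^{-1}$, however small the radius is.

\begin{Lma}\label{persist}
Let $(U,g(t))_{t\in I}$ be a Ricci flow with $|Ric|\leq K$. If $Kr^2\leq1$ and $r_h(x,t_0)>r$, then $r_h(x,t)>c(n)r$ for all $t\in I$ with $K|t-t_0|\leq1$.
\end{Lma}

\begin{proof}
Take a harmonic chart of radius $r$ at time $t_0$, and make a linear change of coordinates so that $g_{ij}(0,t_0)=\delta_{ij}$. For small $\theta$ and $K|t-t_0|\leq\theta$, we have
$$(1-C\theta)\delta_{ij}\leq g_{ij}(t)\leq(1+C\theta)\delta_{ij}\quad\text{on }D_{\theta r}.$$
Fix $\theta=\theta(n)$ so small that Proposition \ref{and}(b) applies to $B_{\theta r/4}(x,t)$. Then $r_h(x,t)>cr$ for these times. Repeating this step at most $\theta^{-1}+1$ times proves the lemma.
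\end{proof}

\begin{Lma}\label{reg}
Let $(U,g(s))_{s\in[t-\rho^2,t]}$ be a Ricci flow with $|Ric|\leq K\leq\rho^{-2}$ and $r_h(x,t)>\rho$. Then at $(x,t)$, for all $k\geq0$,
$$|\nabla^kRm|\leq C(n,k)\rho^{-2-k},\qquad|\nabla^kRic|\leq C(n,k)K\rho^{-k}.$$
\end{Lma}

\begin{proof}
Assume $\rho=1$ and $t=0$, and work in a harmonic chart of radius $1$ at time $0$. All the metrics $g(s)$ are uniformly equivalent to the Euclidean metric there. By Lemma \ref{persist} and \eqref{W2p}, there is $c_0(n)>0$ with
\begin{equation}\label{Ln}
\int_{B_{c_0}(y,s)}|Rm|^n\leq C\qquad\text{for }y\in D_{1/2},\ s\in[-1,0].
\end{equation}
On $\overline{D_{1/2}}\times[-\frac14,0]$ put $d(y,s)=\min\{\frac12-|y|,\sqrt{\frac14+s}\}$. Let $d^2|Rm|$ attain its maximum at $(\bar y,\bar s)$, where $d=\bar d$ and $|Rm|=Q$.

Suppose that $\bar d^2Q\geq4$. On the cylinder $|y-\bar y|\leq Q^{-1/2}$, $\bar s-Q^{-1}\leq s\leq\bar s$, we have $d\geq\bar d/2$, and hence $|Rm|\leq4Q$. Shi's estimate gives $|\nabla Rm|\leq CQ^{3/2}$ on the ball of half the radius at time $\bar s$. So $|Rm|\geq Q/2$ on $B_{cQ^{-1/2}}(\bar y,\bar s)$, and \eqref{Ln} yields $Q^{n/2}\leq C$.

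In either case $d^2|Rm|\leq C$. By Shi's estimate again, all derivatives of $Rm$ are bounded on $D_{1/4}\times[-\frac18,0]$. Consequently, in normal coordinates of $g(0)$ on a ball of definite size about $x$, all derivatives of $g(s)$ are bounded for $s\in[-\frac18,0]$. The equation $\partial_sRic=\Delta_LRic$, where $\Delta_L$ is the Lichnerowicz Laplacian, is then a linear uniformly parabolic system with controlled coefficients. Interior estimates give $|\nabla^kRic|(x,0)\leq C\sup|Ric|\leq CK$.
\end{proof}

\begin{proof}[Proof of \eqref{ptRic}]
Pull the flow back to $U=D_r\subset T_{x_0}M$ by the exponential map of $g(t_0)$, which is a local diffeomorphism into $B$. We claim that $\inj_{g(t_0)}\geq r/4$ at each $y\in D_{r/4}$.

The map $\exp_y$ is defined and nonsingular on the ball of radius $3r/4$. By the Gauss lemma, curves from $y$ of length less than $3r/4$ lift through it. For $z\in D_{r/2}$, lift the curve which runs radially from $y$ to $0$ and then radially to $z$, and let $\sigma(z)$ be the endpoint of the lift. Then $\sigma$ is continuous, $\exp_y\circ\,\sigma=\mathrm{id}$ and $\sigma(y)=0$. If $|w|<r/4$, the geodesic $\exp_y(sw)$, $0\leq s\leq1$, stays in $D_{r/2}$. Uniqueness of lifts gives $\sigma(\exp_yw)=w$, which proves the claim.

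Proposition \ref{and}(a) and Lemma \ref{persist} now give $c_1=c_1(n)\in(0,1)$ such that, on $U$,
\begin{equation}\label{rh}
r_h(0,t)>c_1r\qquad\text{whenever }K|t-t_0|\leq1 .
\end{equation}
Apply Lemma \ref{reg} with $\rho=\min\{c_1r,\sqrt t\}$.
\end{proof}

\section{Local estimate of $Rm$}\label{sec:rm}

The logarithm in \eqref{ptRm} arises because we solve \eqref{harm} at scale $r$, while its right-hand side is Lipschitz only at scale $\sqrt t$.

\begin{proof}[Proof of \eqref{ptRm}]
Rescale so that \eqref{rh} provides a harmonic chart of radius $1$ at time $t$. Then $K\leq1$. Put $\rho=\min\{\frac14,\sqrt t\}$. Lemma \ref{reg} gives $|\nabla Ric|\leq CK/\rho$ on $D_{1/2}$, so
$$|R_{ij}(y)-R_{ij}(0)|\leq CK\min\{1,|y|/\rho\}.$$
Write \eqref{harm} as $g^{ab}(0)\partial_a\partial_bg_{ij}=F$, where
$$F=-2R_{ij}+P_{ij}+(g^{ab}(0)-g^{ab})\partial_a\partial_bg_{ij}.$$
By \eqref{W2p} with $p=2n$, the norm $\|F\|_{L^{2n}(D_{1/2})}$ is bounded and $P_{ij}$ is bounded in $C^{0,1/2}$. Also $|F(0)|\leq C$, and the last term of $F$ is at most $C|y||\partial^2g|$. By H\"older's inequality,
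\begin{align*}
\int_{D_{1/2}}\frac{|F(y)-F(0)|}{|y|^n}\,dy&\leq CK\int_0^{1/2}\min\{1,s/\rho\}\frac{ds}s+C+C\int_{D_{1/2}}\frac{|\partial^2g|}{|y|^{n-1}}\\
&\leq C+CK\log(1/\rho).
\end{align*}
The function $g_{ij}$ is the Newtonian potential of $F$ on $D_{1/2}$ for the operator $g^{ab}(0)\partial_a\partial_b$, plus a bounded solution of the homogeneous equation. The formula for the second derivatives of this potential \cite[Lemma 4.2]{GT} gives $|\partial^2g_{ij}(0)|\leq C+CK\log(1/\rho)$. Scaling back and using $K\leq r^{-2}$, we obtain \eqref{ptRm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $t$ and put $t_1=\max\{0,t-\frac1{4K}\}$. Since $3e^{1/4}<4$, length distortion and continuity show that $B_{3\sqrt T}(x_0,t)\subset B_{4\sqrt T}(x_0,s)$ for $s\in[t_1,t]$. Apply Theorem \ref{pt} on the time interval $[t_1,t]$ at any point of $B_{2\sqrt T}(x_0,t)$, with $t_0=t$ and $r=\min\{1,\delta,\sqrt\eta\}K^{-1/2}$.
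\end{proof}

\section{Integral estimates under a volume bound}\label{sec:int}

In this section we prove Theorem \ref{int}. Constants may depend on $n$, $v$ and the order of differentiation. We use the following result.

\begin{Prop}[{Jiang--Naber \cite[Theorems 1.6, 1.8 and the remark following]{JN}}]\label{JN}
If $(M^n,g)$ is complete, $|Ric|\leq n-1$ and $\Vol B_1(x)\geq v>0$, then for all $\lambda>0$
$$\int_{B_1(x)}|Rm|^2\leq C(n,v),\qquad\Vol\big(\{r_h<\lambda\}\cap B_1(x)\big)\leq C(n,v)\lambda^4 .$$
\end{Prop}

By volume comparison, $B$ is covered by at most $C(r/\ell)^n$ balls of radius $\ell/2$, each of volume at least $c\ell^n$. It suffices to treat one of them. Rescale so that its radius is $1$, and translate the time $t$ to $0$. The flow is then defined for $s\in[-4,0]$, with $K\leq1$.

From now on, balls and integrals refer to $g=g(0)$, and $B_j$ is the ball of radius $j$ about the chosen center. We have $c\sigma^n\leq\Vol B_\sigma(x)\leq C\sigma^n$ for $x\in B_{20}$ and $\sigma\leq20$. Define
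$$\rho(x)=\frac1{10}\inf_y\big(\min\{r_h(y,0),1\}+d(x,y)\big).$$
This function is $\frac1{10}$-Lipschitz, and $\frac1{40}\min\{r_h,1\}\leq\rho\leq\frac1{10}\min\{r_h,1\}$. Lemmas \ref{persist} and \ref{reg} give
\begin{equation}\label{scale}
|\nabla^kRm|\leq C\rho^{-2-k},\qquad|\nabla^kRic|\leq CK\rho^{-k}\qquad\text{on }M\times[-1,0].
\end{equation}
Together with Proposition \ref{JN}, this proves the last assertion of Theorem \ref{int}. It does not prove the first two, because $\int\rho^{-4}$ diverges logarithmically on a shrinking Eguchi--Hanson space. It remains to show that at time $0$
\begin{equation}\label{goal}
\int_{B_1}|\nabla Ric|^4\leq CK^4,\qquad\int_{B_1}|\nabla^2Ric|^2\leq CK^2.
\end{equation}
We shall bound $|\nabla Ric|$ by a potential of the curvature of the single metric $g$.

Proposition \ref{JN}, applied at scale $\sigma$, gives $\fint_{B_\sigma(x)}\rho^{-3}\leq C\sigma^{-3}$. Since $\rho$ is Lipschitz, this improves to
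\begin{equation}\label{morrey}
\fint_{B_\sigma(x)}\rho^{-3}\leq C\max\{\sigma,\rho(x)\}^{-3}\qquad(x\in B_5,\ \sigma\leq10).
\end{equation}
The Lipschitz property and Fubini's theorem also give, for $f\geq0$ and $j\leq4$,
\begin{equation}\label{fub}
\int_{B_j}\Big(\fint_{B_{\rho(x)}(x)}f\Big)dx\leq C\int_{B_{j+1}}f .
\end{equation}
Let $H_\tau$ be the heat kernel of the fixed metric $g$, and put
$$Gf(x)=\int_0^1\!\!\int_{B_4}H_\tau(x,y)f(y)\,dy\,d\tau .$$

\begin{Lma}\label{pot}
For $x\in B_4$ and $0<\tau\leq1$,
\begin{equation}\label{heat}
\int_{B_4}H_\tau(x,y)\rho(y)^{-3}dy\leq C\max\{\sqrt\tau,\rho(x)\}^{-3}.
\end{equation}
Moreover, $\|\rho^{-1}G(f/\rho)\|_{L^2(B_4)}\leq C\|f\|_{L^2(B_4)}$ for all $f$.
\end{Lma}

\begin{proof}
The Li--Yau estimate \cite{LY} gives $H_\tau(x,y)\leq C\tau^{-n/2}e^{-d(x,y)^2/5\tau}$ for $x,y\in B_4$. Summing \eqref{morrey} over the radii $2^j\sqrt\tau$, $j\geq0$, gives \eqref{heat}.

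Integrating in $\tau$, we find $G(\rho^{-3})\leq C\rho^{-1}$. Thus the operator $f\mapsto\rho^{-1}G(f/\rho)$, whose kernel is nonnegative and symmetric, maps the positive function $\rho^{-2}$ to a function at most $C\rho^{-2}$. By Schur's test it is bounded on $L^2(B_4)$.
\end{proof}

Next define
$$m(x)=\rho(x)^{-1}+\Big(\fint_{B_{\rho(x)}(x)}|Rm_g|^2\Big)^{1/2}.$$
By \eqref{morrey}, \eqref{fub} and Proposition \ref{JN},
\begin{equation}\label{mL2}
\int_{B_4}m^2\leq C .
\end{equation}
Let $S(s)=\nabla^{g(s)}Ric_{g(s)}$, and let $\Delta_g$ be the connection Laplacian of $g$.

\begin{Lma}\label{freeze}
The tensor $E=(\partial_s-\Delta_g)S$ satisfies
$$|E|\leq CK\left(\frac{m(x)}{\rho(x)}+\frac{|s|}{\rho(x)^3}\right)\qquad\text{on }B_{\rho(x)/2}(x)\times[-1,0].$$
\end{Lma}

\begin{proof}
Write $\rho=\rho(x)$. By \eqref{scale}, $g$ has bounded geometry of all orders at scale $\rho$ on $B_\rho(x)$. The Bianchi identities give $\Delta Rm=Rm*Rm+\nabla^2Ric$, where numerical coefficients and contractions are suppressed. Regard this as a linear system for $Rm$, with potential $O(\rho^{-2})$ and source $O(K\rho^{-2})$. Interior elliptic estimates show that at time $0$
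$$|Rm|+\rho|\nabla Rm|\leq C\Big(\fint_{B_\rho(x)}|Rm|^2\Big)^{1/2}+CK\leq Cm(x)\quad\text{on }B_{\rho/2}(x).$$
We also have $\partial_sRm=\nabla^2Ric+Ric*Rm$. From this equation, its first derivative and \eqref{scale}, the time derivatives of $|Rm|$ and $|\nabla Rm|$ are $O(K\rho^{-2})$ and $O(K\rho^{-3})$. Hence at time $s$
$$|Rm|+\rho|\nabla Rm|\leq Cm(x)+C|s|\rho^{-2}\quad\text{on }B_{\rho/2}(x).$$
Since $(\partial_s-\Delta_{g(s)})S=Rm*S+\nabla Rm*Ric$, the asserted bound holds with $\Delta_{g(s)}$ in place of $\Delta_g$.

To compare the two Laplacians, let $A=\nabla^{g(s)}-\nabla^g$. Since $\partial_sA=g(s)^{-1}*\nabla Ric$, estimate \eqref{scale} gives
$$|g(s)-g|\leq CK|s|,\qquad|A|\leq CK|s|\rho^{-1},\qquad|\nabla A|\leq CK|s|\rho^{-2}.$$
Therefore
\begin{align*}
|(\Delta_{g(s)}-\Delta_g)S|&\leq C\big(|g(s)-g||\nabla^2S|+|A||\nabla S|+(|\nabla A|+|A|^2)|S|\big)\\
&\leq CK|s|\rho^{-3}.\qedhere
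\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
Put $u=|S|_g/K$. Then $u\leq C\rho^{-1}$ and $|\nabla u|\leq C\rho^{-2}\leq Cm/\rho$. By \cite[Theorem 6.33]{CC} there is a cutoff function $0\leq\phi\leq1$, supported in $B_4$ and equal to $1$ on $B_3$, with $|\nabla\phi|+|\Delta_g\phi|\leq C$. Kato's inequality and Lemma \ref{freeze} give
$$(\partial_s-\Delta_g)(\phi u)\leq C\big(m\rho^{-1}+|s|\rho^{-3}\big)\mathbf 1_{B_4}$$
in the sense of distributions.

Apply Duhamel's formula from time $-1$. For $x\in B_2$ and $s\in[-\frac12,0]$, the initial data contribute at most $C\int_{B_4}\rho^{-1}\leq C$. By \eqref{heat},
\begin{align*}
u(x,s)&\leq C+C\,G(m/\rho)(x)+C\int_0^1(|s|+\tau)\max\{\sqrt\tau,\rho(x)\}^{-3}d\tau\\
&\leq C+C\,G(m/\rho)(x)+C|s|\rho(x)^{-1}.
\end{align*}
With $w=1+G(m/\rho)$, we conclude that
\begin{equation}\label{uw}
u(x,s)\leq Cw(x)\qquad\text{for }x\in B_2,\ -2\rho(x)^2\leq s\leq0 .
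\end{equation}
Lemma \ref{pot}, \eqref{morrey} and \eqref{mL2} give
\begin{equation}\label{wL2}
\int_{B_4}\rho^{-2}w^2\leq C .
\end{equation}
At time $0$ we have $u^4\leq C\rho^{-2}u^2\leq C\rho^{-2}w^2$ on $B_1$. This proves the first inequality in \eqref{goal}.

For the second, let $x\in B_1$, $\rho=\rho(x)$ and $\mathcal P=B_{\rho/2}(x)\times[-\rho^2,0]$. The interior gradient estimate for $(\partial_s-\Delta_g)S=E$ reads
$$|\nabla^2Ric|^2(x,0)\leq C\rho^{-2}\fint_{\mathcal P}|S|^2+C\rho^2\sup_{\mathcal P}|E|^2 .$$
By \eqref{uw} and Lemma \ref{freeze}, the right-hand side is at most
$$CK^2\Big(\fint_{B_{\rho(x)}(x)}\rho^{-2}w^2+m(x)^2\Big).$$
Integrate over $B_1$ and use \eqref{fub}, \eqref{mL2} and \eqref{wL2}.
\end{proof}

\section{Examples}\label{sec:ex}

If a complete metric satisfies $Ric=\nabla^2f$ with $|\nabla f|$ bounded, its pullbacks by the flow of $-\nabla f$ form a Ricci flow defined for all time. Its time slices are all isometric, and the isometries fix the critical points of $f$.

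\subsection{A small Eguchi--Hanson bubble}

\begin{proof}[Proof of Theorem \ref{bubble}]
Let $\check g$ be the unit round metric on $S^2$. Let $\theta$ be the connection form on its unit tangent bundle $SO(3)$, so that $d\theta$ is the area form. For $\eps^2\leq\frac12$, Cao's steady soliton (\cite{Cao}; see also \cite[Section 3.1]{AC}) is
$$g=\frac{d\xi^2}{\psi}+\psi\,\theta^2+\xi\,\check g,\qquad\psi(\xi)=\frac2\xi\int_{\eps^2}^\xi ye^{y-\xi}dy,\qquad\xi>\eps^2 .$$
It extends to a complete K\"ahler metric on $\mathcal O_{\mathbb P^1}(-2)$, with zero section $\{\xi=\eps^2\}$, and satisfies $Ric=\nabla^2\xi$. The eigenvalues of $Ric$ are $\psi'/2$ on the fibers and $\psi/2\xi$ on the horizontal planes.

\emph{Step 1: uniform bounds.} We have
$$\psi'=2-\psi-\psi/\xi,\qquad0\leq\psi\leq2\min\{1,\xi-\eps^2\}.$$
Hence $|\psi'|\leq2$, $|Ric|\leq2$ and $|\nabla\xi|^2=\psi\leq2$. The curvature components are linear combinations of $\psi''$, $\psi'/\xi$, $\psi/\xi^2$ and $1/\xi$, so $|Rm|\leq C(1+\xi^{-1})\leq C\eps^{-2}$. The zero section is totally geodesic with curvature $\eps^{-2}$.

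Also $\psi\geq c\min\{1,\xi-\eps^2\}$. So $\{\xi\leq2\}$ has diameter at most $C$ and volume at least $c$. On $\{\xi\geq1\}$ the geometry is bounded uniformly in $\eps$, since the level sets are circle bundles with fibers of length comparable to $1$ over spheres of radius at least $1$. By volume comparison, all unit balls have volume at least $c$. It follows from \cite{CGT} that $\inj\geq c\eps$.

\emph{Step 2: the lower bound.} Put $\xi=\eps^2\zeta$. As $\eps\to0$, we have $\psi/\eps^2\to\zeta-\zeta^{-1}$ smoothly on compact sets, so $\eps^{-2}g$ converges to the Eguchi--Hanson metric. The horizontal eigenvalue of $Ric_g$ has a nonconstant limit:
$$\frac{\psi}{2\xi}\longrightarrow\frac12(1-\zeta^{-2}).$$
This limit is a bounded nonconstant function of radial arclength on a half-line. Its $k$th derivative is therefore nonzero on some compact interval $1<\zeta_1\leq\zeta\leq\zeta_2$.

Along a radial geodesic, $\psi/2\xi=Ric(e,e)$ for a parallel horizontal unit field $e$. Hence, for small $\eps$, we have $|\nabla^kRic|\geq c\eps^{-k}$ on $\{\zeta_1\leq\zeta\leq\zeta_2\}$. This set has volume at least $c\eps^4$ and lies within distance $C\eps$ of any point $x_0$ of the zero section. The same holds at every time of the soliton flow.

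\emph{Step 3: closing up.} Write $g=ds^2+\psi\theta^2+\xi\check g$. On $\{\xi\geq1\}$, the $s$-derivatives of $\log\psi$ and $\log\xi$ of each positive order are bounded uniformly in $\eps$. For large $L$, modify these two functions on $L\leq s\leq L+1$ so that they are constant near $s=L+1$, and double the manifold across that hypersurface. The resulting closed metrics $g_L$ have unit balls of volume at least $c$. Outside the two copies of $\{\xi\leq1\}$ they satisfy $|Rm|\leq C_0$, with $C_0$ independent of $\eps$ and $L$. Choose $T_0=T_0(C_0)>0$ so that every complete flow of bounded curvature with $|Rm|\leq C_0$ initially has $|Rm|\leq2C_0$ up to time $T_0$.

Fix $\eps$, and let $\Lambda\geq C_0$ bound the curvature of $g$ and of all $g_L$. Let $T_L\leq T_0$ be the largest time up to which the flow of $g_L$ satisfies $|Rm|\leq3\Lambda$. These flows extend a definite time beyond $T_L$. By Hamilton's compactness theorem \cite{Ha95}, for any choice of base points a subsequence converges smoothly as $L\to\infty$ to a complete flow of bounded curvature. The convergence includes $t=0$, because all derivatives of the initial curvature are bounded.

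The initial metric of the limit either is $g$ or has $|Rm|\leq C_0$. In the first case the limit is the soliton flow, by uniqueness \cite{CZ}. In the second it has $|Rm|\leq2C_0$ up to time $T_0$. So for large $L$ we have $|Rm|<3\Lambda$ on $[0,T_L]$, which forces $T_L=T_0$. We also have $|Ric|\leq C$ with $C$ independent of $\eps$. The volume and injectivity radius bounds follow as in Step 1, and the lower bounds on curvature carry over by smooth convergence.

Finally, enlarge the metric and the time interval by a fixed factor, replace $\eps$ by a fixed multiple, and take the product with a fixed flat torus.
\end{proof}

\subsection{Collapsing flows}

\begin{proof}[Proof of Theorem \ref{collapse}]
(i) For $a\in(0,1]$, $\xi>1$ and $\eta<0$, put
$$F_1=2\xi-2e^{a(1-\xi)},\quad F_2=-2\eta,\quad\theta_1=d\alpha+\eta\,d\beta,\quad\theta_2=d\alpha+\xi\,d\beta,$$
and
$$g=(\xi-\eta)\Big(\frac{d\xi^2}{F_1}+\frac{d\eta^2}{F_2}\Big)+\frac{F_1\theta_1^2+F_2\theta_2^2}{\xi-\eta}.$$
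With $(\alpha,\beta)$ in a suitable two-torus, this is the steady soliton of Taub--NUT type on $\mathbb C^2$ from \cite[Theorem 1.4]{AC}. It is smooth and complete, and its origin $x_0$ lies at $(\xi,\eta)=(1,0)$.

The K\"ahler form is $d\xi\wedge\theta_1+d\eta\wedge\theta_2$. The Ricci form \cite{ACG} is
$$-\frac12dd^c\log(F_1F_2)=\frac a2dd^c(\xi+\eta)=-a\,d\Big(\frac{e^{a(1-\xi)}}{\xi-\eta}\,\theta_1\Big).$$
Thus $Ric=a\nabla^2(\xi+\eta)$, with double eigenvalues
$$\lambda_1=ae^{a(1-\xi)}\Big(\frac a{\xi-\eta}+\frac1{(\xi-\eta)^2}\Big),\qquad\lambda_2=-\frac{ae^{a(1-\xi)}}{(\xi-\eta)^2}.$$
In particular $|Ric|\leq4a$. On the set $\Omega=\{2\leq\xi\leq3,\ -2\leq\eta\leq-1\}$, which lies within a bounded distance of $x_0$, we have $|\nabla Ric|\geq|\nabla\lambda_2|\geq ca$.

Put $b=(4a)^{-1/2}$. We have $|\nabla\xi|^2\leq2$ and $|\nabla\eta|^2\leq2$, and the volume form is $(\xi-\eta)\,d\xi\,d\eta\,d\alpha\,d\beta$. So for small $a$, the set $\Omega$ occupies at least a fraction $cb^{-3}$ of $B_b(x_0)$. The flow of the rescaled soliton $b^{-2}g$ therefore satisfies $|Ric|\leq1$ and
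$$\fint_{B_1(x_0,t)}|\nabla Ric|^p\geq cb^{p-3}.$$
Let $a\to0$. For $n>4$, take the product with $\mathbb R^{n-4}$.

(ii) Let $(Y,g_Y)$ be a Ricci-flat K3 surface. It carries a trace-free, divergence-free symmetric tensor $h_0\neq0$ with $\Delta_Lh_0=0$ \cite[Chapter 12]{Be}. The holonomy is irreducible, so $\nabla h_0\not\equiv0$. On $Y\times(\mathbb R/2\pi\mathbb Z)^{n-4}$ let
$$g=\eps^2g_Y+|dz|^2,\qquad h=\eps^2\cos(z_1)\,h_0 .$$
Then $h$ is trace-free and divergence-free, and $\Delta_Lh=-h$.

Fix $\eps$. For small $\mu>0$, the Ricci--DeTurck flow from $g+\mu h$ with background $g$ exists on $[0,1]$ and depends smoothly on $\mu$. Its linearization is $\partial_t-\Delta_L$, so it equals $g+\mu e^{-t}h+O(\mu^2)$ in $C^3$. Hence $Ric=\frac\mu2e^{-t}h+O(\mu^2)$ in $C^1$. Take $x_0$ with $z=0$. For sufficiently small $\mu$, the associated Ricci flow satisfies
$$|Ric|\leq K:=C\mu,\qquad\fint_{B_1(x_0,1)}|\nabla Ric|^p\geq c(\mu/\eps)^p,$$
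with $C$ and $c$ independent of $\eps$. Let $\eps\to0$.
\end{proof}

\subsection{Logarithmic curvature growth}

\begin{proof}[Proof of Theorem \ref{torus}]
We work on $\mathbb R^n/(2\mathbb Z)^n$ in flat coordinates, and $|x|$ denotes the distance to the origin.

\emph{Step 1: a criterion.} Suppose that a metric satisfies
\begin{equation}\label{crit}
C^{-1}\delta_{ij}\leq g_{ij}\leq C\delta_{ij},\qquad|\Gamma|\leq C,\qquad|Rm|\leq C\big(1+\log^+|x|^{-1}\big).
\end{equation}
Along a short unit-speed geodesic $\gamma$, some linear coordinate increases at a definite rate. So $\gamma$ is not a loop, and $\int_\gamma|Rm|\leq C$. A Jacobi field $J$ vanishing at both ends satisfies
$$\sup|J|\leq C\,\mathrm{length}(\gamma)\,\sup|J|\int_\gamma|Rm|,$$
so it is zero if $\gamma$ is short enough. Thus \eqref{crit} implies $\inj\geq c$.

\emph{Step 2: the initial metric.} As $n\geq4$, there is an algebraic Weyl tensor $W\neq0$. The tensor $q_{ij}=-\frac13W_{ikjl}x^kx^l$ has linearized curvature $W$. Let $\chi$ be a cutoff function supported in $D_{1/2}$ and equal to $1$ on $D_{1/4}$. For a small fixed $\kappa>0$ and $0<\tau<\frac14$, put
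$$g_{ij}(0)=\delta_{ij}+\kappa\chi\log(|x|^2+\tau)\,q_{ij}.$$
Any second derivative of this expression is $O(\kappa)$, apart from the term in which both derivatives fall on $q$. Therefore, uniformly in $\tau$,
\begin{equation}\label{init}
Rm(0)=\kappa\chi\log(|x|^2+\tau)\,W+O(\kappa).
\end{equation}
So \eqref{crit} holds. Since $W$ is trace-free, $|Ric|\leq1$ if $\kappa$ is small. By \cite[Theorem 1.1]{DWY}, a closed metric with $|Ric|\leq1$ and conjugate radius at least $c$ flows for a time $T=T(n,c)$, with $|Ric|\leq2$. We may assume $T\leq\frac1{16}$.

\emph{Step 3: the curvature at time $t$.} Theorem \ref{pt} gives $|\nabla^jRic|\leq Ct^{-j/2}$ and $|Rm|\leq C\log(1/t)$. In particular,
$$|\Gamma(t)-\Gamma(0)|\leq C\sqrt t,\qquad\big|\partial_t|\nabla Rm|\big|\leq Ct^{-3/2}+C|\nabla Rm| .$$
By Shi's estimate, $|\nabla Rm|\leq C$ at time $T$. Integrating backwards gives $|\nabla Rm|\leq Ct^{-1/2}$.

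Regard $Rm=\partial\Gamma+\Gamma*\Gamma$ as a $(3,1)$-tensor, and let $\varphi_t$ be a standard mollifier supported in $D_{\sqrt t}$. Integration by parts shows that the convolution $\varphi_t*(Rm(t)-Rm(0))$ is bounded. The gradient bound shows that $Rm(t)-\varphi_t*Rm(t)$ is bounded. Hence
$$Rm(t)=\varphi_t*Rm(0)+O(1).$$
With \eqref{init}, this shows that \eqref{crit} holds at all times, so $\inj_{g(t)}\geq c$. It also gives
\begin{equation}\label{origin}
Rm(t)\big|_{x=0}=\kappa\log t\cdot W+O(1)\qquad\text{for }\tau\leq t\leq T .
\end{equation}

\emph{Step 4: the derivatives of $Ric$.} Put $N_j(t)=\sup|\nabla^jRic|(\cdot,t)$, so that $|\partial_tRm|\leq CN_2$. By \eqref{origin} there is a fixed $A>1$ with $\int_\tau^{A\tau}N_2\,dt\geq c$ for all small $\tau$. Choose $t_*\in[\tau,A\tau]$ with $N_2(t_*)\geq c/\tau$.

Interpolation along geodesics gives $N_j^2\leq CN_{j-1}N_{j+1}$. Combined with the upper bounds $N_j(t_*)\leq C\tau^{-j/2}$, this yields $N_k(t_*)\geq c\tau^{-k/2}$ for each $k\geq1$. By \eqref{origin}, $\sup|Rm|(\cdot,t_*)\geq c\log(1/\tau)$. Restart the flow at time $t_*-\tau$ and enlarge it by a fixed factor.
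\end{proof}

\section{Further discussions}

Chen also proved a pointwise estimate without the injectivity radius, under the \emph{weak Bianchi inequality}
$$|\nabla Ric|\leq\alpha Kt^{-\frac12}+\beta|\nabla R| ,$$
and expected such an inequality for a large class of flows, including Ricci solitons \cite{Ch}. On Cao's solitons above, $R=2-\psi$, so $|\nabla R|=\sqrt\psi\,|\psi'|\leq3$, while $|Ric|\leq2$ and $\sup|\nabla Ric|\geq c/\eps$. Thus $\alpha$ and $\beta$ cannot be chosen uniformly, even among steady K\"ahler--Ricci solitons in real dimension four whose unit balls have volume bounded below.

Two borderline questions are left open. For $k\geq3$, Theorems \ref{int} and \ref{bubble} show that $\nabla^kRic$ is controlled in $L^p$ for $p<4/k$ and in weak $L^{4/k}$, and is not controlled for $p>4/k$. We do not know whether the strong $L^{4/k}$ bound holds. In dimension four without a volume bound, we do not know whether the mean of $|\nabla Ric|^p$ is controlled for some $0<p\leq3$.

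\end{document}
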